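\documentclass[twocolumn,english,pra]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp monogamy inequalities for the EPR steering of modes, spins and qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monogamy inequalities are proved for EPR steering detected by inference variances. They hold for all quantum states, and for steering parties of any dimension making any measurements. For a spin of any size, the three-setting criterion obeys a Coffman-Kundu-Wootters (CKW) inequality: the violations achieved by separate parties add up to no more than the violation achieved by their group. For a qubit, this is true of every sum-of-variances criterion. We obtain spin and qudit counterparts of the continuous variable product relation, and give states that saturate them. For a qudit tested with $d^2-1$ settings, the attainable values are determined exactly, and at most $d$ parties can violate the criterion. At most $2M-1$ parties can demonstrate a quadrature EPR paradox with $M$ modes, which extends a recent Gaussian result to arbitrary states and estimators. Some restriction on the criterion is unavoidable, since without one any number of parties can steer a single qubit with two settings each.
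\end{abstract}
\maketitle

\section{Introduction}

The security of entanglement-based communication rests on limits to the sharing of quantum correlations. For qubits, the best known limit is the inequality of Coffman, Kundu and Wootters (CKW) \cite{ckw,ov},
\begin{equation}
\sum_{k=1}^N C^2_{BA_k}\le C^2_{B\{A_1\ldots A_N\}},
\label{eq:ckw}
\end{equation}
where $C$ is the concurrence. When only the devices at $B$ are trusted, the relevant correlation is Einstein-Podolsky-Rosen (EPR) steering \cite{wjd,qkd}. It is commonly detected by showing that a remote party can infer noncommuting observables of $B$ better than an uncertainty relation allows \cite{reid89,cjwr}.

Reid \cite{reid} derived two types of monogamy relation for such criteria. The first states that at most $m-1$ parties can steer $B$ using a common $m$-setting witness. For the continuous variable (CV) parameter $E$, it reads $E_{B|A}E_{B|C}\ge1$. The second concerns smaller groups. For the three-setting spin parameter $S$, it reads
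\begin{equation}
S_{B|A}+S_{B|C}\ge2S_{B|\{AC\}}.
\label{eq:reid}
\end{equation}
Values of $E$ or $S$ below $1$ signify steering. Relation (\ref{eq:reid}) expresses that a group infers at least as well as its members. Unlike (\ref{eq:ckw}), it would allow each member to have all the steering of the group.

The Gaussian theory has since been developed in detail, including CKW-type relations \cite{ji,adesso,lami,xiang}. Recently Chakrabarty \cite{chak} showed that, for Gaussian states and measurements, the largest number of parties able to steer $M$ modes is $2M-1$. Further CV relations are given in Refs. \cite{rosales,teh}. For qubits there are relations for steering ellipsoids \cite{milne,cheng} and for correlation witnesses on three-qubit states \cite{paul,li}, and steering of one qubit by two parties has been observed \cite{hao}. An entropic measure of steering is monogamous in general, but is defined by an optimisation over extensions \cite{kaur}. To our knowledge, no CKW inequality has been established for the spin variance criteria.

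Here we replace (\ref{eq:reid}) by such an inequality. Writing $x_+=\max\{x,0\}$, we prove for every spin $J$ that
\begin{equation}
\sum_{k=1}^N(1-S_{B|A_k})_+\le(1-S_{B|\{A_1\ldots A_N\}})_+ .
\label{eq:main}
\end{equation}
The state may be mixed, and the systems $A_k$ are arbitrary. We also prove, for $J\ge1$, that
\begin{equation}
S_{B|A}S_{B|C}\ge\Bigl(1-\frac{S_{B|A}}{J+1}\Bigr)\Bigl(1-\frac{S_{B|C}}{J+1}\Bigr),
\label{eq:spinprod}
\end{equation}
and exhibit $2J+1$ points of equality. Two parties can therefore violate the criterion together by at most $1/(J+2)$, and this is attained for every integer $J$.

The first type of relation is also strengthened. For the $(d^2-1)$-setting criterion on a $d$-level system, the limit of $d^2-2$ steering parties is reduced to the exact value $d$. For $M$ modes, the parties that demonstrate an EPR paradox satisfy
\begin{equation}
\sum_k\frac1{1+E_{B|A_k}}\le M,
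\label{eq:cv}
\end{equation}
even if each is tested on a different pair of quadratures. This removes the Gaussian assumptions from the count of Ref. \cite{chak}, for steering detected by quadrature variances. We finish by showing that no such count survives if arbitrary witnesses are allowed.

The proofs draw on three established ideas. Optimal estimators are orthogonal projections in a real Hilbert space \cite{personick,hall,branciard}. Commuting estimates force noncommuting errors \cite{arthurs}. Steering parties can be counted by assigning them additive shares \cite{chak}. Our main new tool is the spectrum of the matrix of commutators of Bob's observables, which treats all settings at once.

\section{Monogamy of CV steering for arbitrary states}

\subsection{Inference variances}

Let $\psi$ be a purification of the state of all parties, and let $O$ be an observable of $B$ (Bob) with finite second moment. Suppose $A$ (Alice) makes a generalised measurement $\{\Pi_x\}$ whose outcome $x$ is her estimate of $O$. Put $a=\sum_xx\Pi_x$. Since $\sum_xx^2\Pi_x\ge a^2$, her mean square error is at least $\langle(O-a)^2\rangle$, and she attains this by measuring $a$. Unbounded estimates can be approximated by truncation. The optimal inference variance is thus
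\begin{equation}
(\Delta_{inf}O_{B|A})^2=\inf_a\|(O-a)\psi\|^2,
\label{eq:inf}
\end{equation}
where $a$ runs over bounded Hermitian operators on $A$.

This is the squared distance of $O\psi$ from a real subspace. Hence it is a quadratic form in $O$, and it cannot increase when $A$ is enlarged.

\subsection{Multimode EPR steering}

Let $B$ consist of $M$ modes with finite second moments. For each party $A_k$, choose real linear combinations $X_k,P_k$ of Bob's quadratures, with $[X_k,P_k]=2i$. Define
\begin{equation}
E_{B|A_k}=\Delta_{inf}(X_k)_{B|A_k}\,\Delta_{inf}(P_k)_{B|A_k}.
\end{equation}
Steering is confirmed if $E_{B|A_k}<1$ \cite{reid89,cjwr}.

\textbf{Result (1):} If $E_{B|A_k}<1$ for $k=1,\ldots,N$, then (\ref{eq:cv}) holds. In particular, $N\le2M-1$.

\textbf{Proof:} By rescaling $X_k\to sX_k$, $P_k\to P_k/s$ and choosing bounded estimators $x_k,p_k$ on $A_k$, we can make
\[
E_k=\tfrac12\langle(X_k-x_k)^2+(P_k-p_k)^2\rangle
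\]
less than $1$ and arbitrarily close to $E_{B|A_k}$. Put $\beta_k=(X_k+iP_k)/2$ and $f_k=\beta_k-(x_k+ip_k)/2$. The matrices
\[
U_{kl}=\langle f_kf_l^\dagger\rangle,\qquad V_{kl}=\langle f_l^\dagger f_k\rangle
\]
are positive semidefinite, and $U_{kk}+V_{kk}=E_k$.

In terms of Bob's mode operators, $\beta_k=\sum_\nu(\xi_{k\nu}b_\nu+\zeta_{k\nu}b_\nu^\dagger)$, where $\xi$ and $\zeta$ are $N\times M$ matrices. The commutators $\Gamma_{kl}=[\beta_k,\beta_l^\dagger]$ form the matrix $\Gamma=\xi\xi^\dagger-\zeta\zeta^\dagger$, with $\Gamma_{kk}=1$. Operators of different parties commute, so $[f_k,f_l^\dagger]=\Gamma_{kl}$ for $k\ne l$. Therefore $D=\Gamma-U+V$ is diagonal, with $D_{kk}=1-U_{kk}+V_{kk}>0$.

Now $D-V=\Gamma-U\le\xi\xi^\dagger$ has at most $M$ positive eigenvalues. The same is true of the congruent matrix $I-D^{-1/2}VD^{-1/2}$, whose eigenvalues are at most $1$. Taking its trace gives
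\[
\sum_k\frac{1-U_{kk}}{1-U_{kk}+V_{kk}}\le M.
\]
Since $V_{kk}=E_k-U_{kk}\le E_k(1-U_{kk})$, the $k$th term is at least $1/(1+E_k)$. Letting $E_k\to E_{B|A_k}$ proves (\ref{eq:cv}). Each term there exceeds $1/2$, so $N<2M$. $\square$

The bound is sharp, as the passive networks of Ref. \cite{chak} show. Take $M$ two-mode squeezed states with local variance $v$, and mix the $M$ partner modes with vacua in an interferometer with $N\ge M$ outputs. Output $k$ carries a fraction $\eta_k$ of one collective partner mode. The $\eta_k$ are the diagonal entries of a projector of rank $M$, so they can be any numbers in $[0,1]$ with sum $M$ \cite{horn}. For the matching collective mode of $B$,
\[
E_{B|A_k}=\frac{(1-\eta_k)v+\eta_k}{\eta_kv+1-\eta_k}.
\]
Hence $1/(1+E_{B|A_k})\to\eta_k$ as $v\to\infty$.

A Gaussian state is steerable by Gaussian measurements exactly when $E<1$ for some conjugate pair \cite{wjd,ji}. Result (1) thus contains the Gaussian count. It also covers non-Gaussian states, where the best estimators may be nonlinear and the covariance matrix does not determine $E$.

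\section{Multi-observable spin and qudit monogamy relations}

\subsection{The steering parameter}

Spins and qudits can be treated together by letting $B$ consist of $n\ge1$ bosons in $d\ge2$ modes. The case $d=2$ is a spin $J=n/2$, and the case $n=1$ is a qudit.

Let $g_1,\ldots,g_m$, with $m=d^2-1$, be traceless Hermitian $d\times d$ matrices satisfying $\mathrm{tr}\,g_ig_j=\delta_{ij}$. Bob's observables are $G_i=\sum_{\alpha\beta}(g_i)_{\alpha\beta}b_\alpha^\dagger b_\beta$. As recalled in the Appendix,
\begin{equation}
\sum_iG_i^2=\Lambda\equiv\frac{n(d-1)(n+d)}d ,
\label{eq:cas}
\end{equation}
and $\sum_i(\Delta G_i)^2\ge n(d-1)$ in every state \cite{hofmann,vit}. We define
\begin{equation}
S_{B|A}=\frac1{n(d-1)}\sum_{i=1}^m\bigl(\Delta_{inf}(G_i)_{B|A}\bigr)^2 .
\label{eq:S}
\end{equation}
Then $S_{B|A}<1$ confirms steering \cite{cjwr}. For $d=2$, the $G_i$ are $\sqrt2$ times the spin components, and $S_{B|A}$ is the parameter $S^{(3)}_{B|A}$ of Ref. \cite{reid}.

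The relations are simplest in terms of
\begin{equation}
R(S)=\frac{nS}{n+d-dS},\qquad R_{B|A}=R(S_{B|A}).
\end{equation}
This increasing function maps the range $0\le S\le(n+d)/d$ onto $[0,\infty]$, and $R(1)=1$. We also need the constant
\begin{equation}
\lambda=\frac n\mu,\qquad
\mu=\begin{cases}d,&n=1,\\ n+d,&n\ge2.\end{cases}
\end{equation}
Thus $\lambda=1/d$ for a qudit, and $\lambda=J/(J+1)$ for a spin $J\ge1$.

\subsection{The matrix of commutators}

Consider $m$-tuples $y=(y_i)$ of vectors in the Hilbert space of $\psi$, with the real inner product
\[
(y,z)=\Lambda^{-1}\,\mathrm{Re}\sum_i\langle y_i|z_i\rangle .
\]
The tuple $u=(G_i\psi)$ is a unit vector. Let $\mathcal E_A$ be the closure of the real subspace of tuples $(a_i\psi)$, with $a_i$ bounded and Hermitian on $A$. By (\ref{eq:inf}), the squared distance of $u$ from $\mathcal E_A$ is $dS_{B|A}/(n+d)$. The projection $a$ of $u$ onto $\mathcal E_A$ therefore satisfies
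\begin{equation}
\|a\|^2=(u,a)=p_A\equiv1-\frac{dS_{B|A}}{n+d}.
\label{eq:p}
\end{equation}
Equivalently, $1/p_A=1+dR_{B|A}/n$. The Cauchy-Schwarz inequality gives
\begin{equation}
(u,y)^2\le p_A\|y\|^2\qquad(y\in\mathcal E_A).
\label{eq:cs}
\end{equation}
When $p_A>0$, we write $z_A=a/p_A=u+e_A$, so that
\begin{equation}
(u,e_A)=0,\qquad\|e_A\|^2=dR_{B|A}/n.
\label{eq:e}
\end{equation}

\textbf{Lemma:} The self-adjoint operator $K$ defined by $(Ky)_i=\sum_j[G_i,G_j]y_j$ has the following properties.

(i) $(y,Kz)=0$ if $y\in\mathcal E_A$ and $z\in\mathcal E_C$ belong to different parties.

(ii) $Ku=du$.

(iii) $-n\le K\le\mu$.

\textbf{Proof:} If $a_i$ and $c_j$ are Hermitian operators of different parties, then $a_i[G_i,G_j]c_j$ is anti-Hermitian. Its mean is imaginary, which gives (i). Properties (ii) and (iii) concern only Bob's operators, and are proved in the Appendix. $\square$

\subsection{Two steering parties}

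\textbf{Result (2):} Whenever $R_{B|A}$ and $R_{B|C}$ are finite,
\begin{equation}
\sqrt{R_{B|A}R_{B|C}}\ge\lambda+(1-\lambda)R_{B|\{AC\}}.
\label{eq:two}
\end{equation}

\textbf{Proof:} Label the group $AC$ by $0$, and abbreviate the parameters to $R_A,R_C,R_0$. Since $z_A\in\mathcal E_0$, we have $(z_0,z_A)=(u,z_A)/p_0=\|z_0\|^2$. Thus $e_A-e_0$ is orthogonal to $e_0$, and similarly so is $e_C-e_0$. It follows that
\begin{align*}
\frac nd(e_A,e_C)&\ge R_0-\sqrt{(R_A-R_0)(R_C-R_0)}\\
&\ge2R_0-\sqrt{R_AR_C}.
\end{align*}
The second step uses $R_A+R_C\ge2\sqrt{R_AR_C}$ and $R_0\le R_A,R_C$. By (iii), the operator $K-(\mu-n)/2$ has norm at most $(\mu+n)/2$. Using (i) and (ii),
\begin{align*}
0&=(z_A,Kz_C)=d+(e_A,Ke_C)\\
&\ge d+\frac{\mu-n}2(e_A,e_C)-\frac{\mu+n}2\|e_A\|\|e_C\|\\
&\ge d+\frac dn\Bigl[(\mu-n)R_0-\mu\sqrt{R_AR_C}\Bigr].
\end{align*}
Rearranging gives (\ref{eq:two}). $\square$

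For a spin $J\ge1$, dropping the last term of (\ref{eq:two}) gives (\ref{eq:spinprod}), which is trivial if either $R$ is infinite. As $J\to\infty$ the relation becomes $S_{B|A}S_{B|C}\ge1$. A large spin tested with three settings is thus nearly as monogamous as a mode tested with two.

\subsection{Many steering parties}

The next relation is the counterpart of (\ref{eq:cv}).

\textbf{Result (3):} If $S_{B|A_k}<1$ for $k=1,\ldots,N$, then
\begin{equation}
\sum_{k=1}^N\frac\lambda{\lambda+R_{B|A_k}}\le1 .
\label{eq:share}
\end{equation}
In particular, $N<1+1/\lambda$.

\textbf{Proof:} Call the $k$th term $x_k$. Since $R_k\equiv R_{B|A_k}<1$, we have $1/x_k<c$, where $c=1+1/\lambda$. By (\ref{eq:e}) and the Lemma,
\[
(z_k,Kz_k)=d+(e_k,Ke_k)\ge d(1-R_k)>0 .
\]
Write this number as $d/v_k$, and put $s=\sum_kv_k$ and $e=\sum_kv_ke_k$.

We evaluate the quadratic form of $K$ on $\sum_kv_kz_k=su+e$ in two ways. Property (i) gives $ds$, and (ii) gives $ds^2+(e,Ke)$. Hence $-(e,Ke)=ds(s-1)$. Let $H=\mu-K\ge0$. Since $n\|e\|^2\ge-(e,Ke)$,
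\begin{equation}
(e,He)\ge c\,ds(s-1).
\label{eq:low}
\end{equation}
On the other hand, $(e_k,He_k)=d/x_k-d/v_k$. This is nonnegative, so $v_k\ge x_k$. Convexity of the quadratic form of $H$ gives
\begin{align*}
(e,He)&\le s\sum_kv_k(e_k,He_k)=ds\sum_k\frac{v_k-x_k}{x_k}\\
&\le c\,ds\Bigl(s-\sum_kx_k\Bigr).
\end{align*}
Comparison with (\ref{eq:low}) yields $\sum_kx_k\le1$. As each $x_k>1/c$, we get $N<c$. $\square$

At most $d$ parties can therefore steer a qudit by this criterion. For $n\ge d$ at most two can do so, however large the number of settings $d^2-1$.

\section{CKW inequalities for the sharing of steering}

We now compare $N\ge2$ individual parties with their group. We write $S_k=S_{B|A_k}$, $\bar S=\sum_kS_k/N$ and $S_0=S_{B|\{A_1\ldots A_N\}}$. The parties are not assumed to steer.

\subsection{Individual and collective steering}

\textbf{Result (4):} With $\ell=\min\{1,(N-1)\lambda\}$,
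\begin{equation}
R(\bar S)\ge\ell+(1-\ell)R(S_0).
\label{eq:mean}
\end{equation}

\textbf{Proof:} Take any $y_k\in\mathcal E_{A_k}$, and put
\[
\bar y=\frac1N\sum_ky_k,\quad\delta=\frac1N\sum_k\|y_k-\bar y\|^2,\quad w=(u,\bar y).
\]
By (i), $\sum_k(y_k,Ky_k)=N^2(\bar y,K\bar y)$. Therefore
\[
(N-1)(\bar y,K\bar y)=\frac1N\sum_k\bigl(y_k-\bar y,K(y_k-\bar y)\bigr)\le\mu\delta .
\]
By (ii) and (iii), $(\bar y,K\bar y)\ge dw^2-n(\|\bar y\|^2-w^2)$. Since $\ell\le(N-1)\lambda$, these combine to give
\begin{equation}
\frac{n+d}n\,w^2\le\|\bar y\|^2+\frac\delta\ell .
\label{eq:key}
\end{equation}

Now let the $y_k$ be the projections of $u$. By (\ref{eq:p}), $w=\|\bar y\|^2+\delta=\bar p$, the mean of the $p_k$. We may assume $\bar p>0$, since otherwise $R(\bar S)=\infty$. The group can use $\bar y$ as an estimator, so (\ref{eq:cs}) gives $\|\bar y\|^2\ge\bar p^2/p_0$. Multiplying (\ref{eq:key}) by $\ell$,
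\[
\ell\,\frac{n+d}n\,\bar p^2\le\bar p-(1-\ell)\frac{\bar p^2}{p_0}.
\]
Divide by $\bar p^2$ and substitute $1/p=1+dR/n$. $\square$

For a spin and $N=3$ we have $\ell=1$, which recovers Reid's relation $S_1+S_2+S_3\ge3$. For $N=2$ and $J\ge1$ we obtain
\begin{equation}
S_{B|A}+S_{B|C}\ge\frac{2(J+1)}{J+2}.
\label{eq:sum}
\end{equation}
For comparison, (\ref{eq:reid}) gives no constraint when $S_0=0$. Adding the two-setting relations of Ref. \cite{reid} over the three coordinate planes gives the lower bound $3C_J/J$, where $C_J$ is the minimum of $(\Delta J^X)^2+(\Delta J^Y)^2$. Since $C_J$ grows as $J^{2/3}$ \cite{planar}, that bound tends to $0$, whereas (\ref{eq:sum}) tends to $2$. For a qubit, both arguments give $S_{B|A}+S_{B|C}\ge3/2$, and the gain in (\ref{eq:mean}) is its dependence on $S_0$.

\subsection{Spins of any size}

\textbf{Result (5):} Suppose $\lambda\ge1/2$, as holds for every spin $J$ and whenever $n\ge d$. Then
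\begin{equation}
\sum_{k=1}^N(1-S_k)\le1-S_0,
\label{eq:lin}
\end{equation}
and the CKW inequality (\ref{eq:main}) holds.

\textbf{Proof:} The assumption gives $1/\ell\le N/(N-1)$ for all $N\ge2$. Also $(n+d)w^2/n\ge2w-n/(n+d)$. Hence (\ref{eq:key}) implies
\[
\|u-\bar y\|^2+\frac N{N-1}\,\delta\ge\frac d{n+d}.
\]
Since $\sum_k\|u-y_k\|^2=N\|u-\bar y\|^2+N\delta$, we find
\begin{equation}
\sum_k\|u-y_k\|^2\ge\|u-\bar y\|^2+(N-1)\frac d{n+d}.
\label{eq:op}
\end{equation}
Choose the optimal $y_k$, and note that $\bar y\in\mathcal E_0$. This gives $\sum_kS_k\ge S_0+N-1$, which is (\ref{eq:lin}).

To obtain (\ref{eq:main}), apply (\ref{eq:lin}) to the parties with $S_k<1$; for a single party it is an identity. Restoring the other parties to the group cannot increase $S_0$. $\square$

For two parties, the right side $2S_{B|\{AC\}}$ of (\ref{eq:reid}) is replaced by $1+S_{B|\{AC\}}$. This is strictly larger whenever the group violates the criterion.

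The spin need not be sharp. For $d=2$, relation (\ref{eq:op}) holds for all states and all estimators $a_{k,i}$, so it is the operator inequality
\[
\sum_{k,i}(J^i-a_{k,i})^2\ge\sum_i(J^i-\bar a_i)^2+(N-1)J,
\]
where $\bar a_i=\sum_ka_{k,i}/N$. We may take its direct sum over $J$, the sector $J=0$ being trivial. Result (5) then applies to fluctuating atom or photon numbers, with the variances normalised by $\langle J\rangle$.

\subsection{Qubits with any number of settings}

Let $B$ be a qubit, and let $O_1,\ldots,O_m$ be any observables, with $m$ arbitrary. Let $L$ be the minimum of $\sum_j(\Delta O_j)^2$ over qubit states. Steering is confirmed when
\[
\mathcal V_{B|A}=L-\sum_j\bigl(\Delta_{inf}(O_j)_{B|A}\bigr)^2
\]
is positive \cite{cjwr}.

\textbf{Result (6):} Every such witness satisfies
\begin{equation}
\sum_{k=1}^N(\mathcal V_{B|A_k})_+\le(\mathcal V_{B|\{A_1\ldots A_N\}})_+ .
\end{equation}

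\textbf{Proof:} Additive constants do not affect variances, so take $O_j=\mathbf r_j\cdot\boldsymbol\sigma$. Let $w_1\ge w_2\ge w_3\ge0$ be the eigenvalues of $\sum_j\mathbf r_j\mathbf r_j^T$. Minimising over Bloch vectors gives $L=w_2+w_3$. Let $V_i$ be the inference variance of the Pauli operator along the $i$th eigenvector. Because (\ref{eq:inf}) is a quadratic form, $\mathcal V=L-\sum_iw_iV_i$. Thus
\begin{align*}
\mathcal V={}&w_3\,[2-V_1-V_2-V_3]\\
&+(w_2-w_3)\,[1-V_1-V_2]+(w_1-w_2)\,[-V_1].
\end{align*}

We claim that each square bracket $F$ satisfies $\sum_kF_k\le F_0$ for $N\ge2$. For the first bracket this is (\ref{eq:lin}). For the second, Reid's two-setting relation \cite{reid} states that $F_k+F_l\le0$ for $k\ne l$, so $\sum_kF_k\le0$. The third also has $\sum_kF_k\le0$. In both cases $F_k\le F_0$, and hence $\sum_kF_k\le\min\{0,NF_0\}\le F_0$.

Adding the brackets gives $\sum_k\mathcal V_k\le\mathcal V_0$. Positive parts are handled as in Result (5). $\square$

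\section{States that saturate the monogamy relations}

\subsection{Split maximally entangled states}

Let $n\ge2$, and let $\psi\propto\sum_{\mathbf n}|\mathbf n\rangle|\mathbf n\rangle$ be maximally entangled in the Fock basis. Regard the second system as the symmetric subspace of $n$ qudits, as in telecloning \cite{murao}. Give $n_k$ of these to party $A_k$, where $0<n_k<n$ and $\sum_kn_k=n$.

Let $a_{k,i}$ be the sum of the transposes $g_i^T$ over the qudits of $A_k$, and put $y_k=(a_{k,i}\psi)$. Then $\sum_ky_k=u$, so $S_0=0$. Permutation symmetry and (\ref{eq:cas}) give
\[
(u,y_k)=\frac{n_k}n,\qquad\|y_k\|^2=\frac{n_k(n_k+d)}{n(n+d)}.
\]
By (\ref{eq:cs}), $R_{B|A_k}\le\lambda(n-n_k)/n_k$. The remaining parties together have $R\le\lambda n_k/(n-n_k)$. The product of these bounds is $\lambda^2$, so Result (2) forces
\begin{equation}
R_{B|A_k}=\lambda\,\frac{n-n_k}{n_k}.
\end{equation}

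Every split between two parties thus saturates (\ref{eq:two}). Together with the two trivial splits, these give $2J+1$ points of equality in (\ref{eq:spinprod}). The even split saturates (\ref{eq:sum}) for integer $J$. For any number of parties, the $k$th term of (\ref{eq:share}) is exactly $n_k/n$, so the sum is $1$. Equal splits saturate (\ref{eq:mean}) when $(N-1)\lambda\le1$.

The term involving collective steering can also be saturated. Take $n=d=2$ and $n_A=n_C=1$, view $B$ as two symmetric qubits, and discard one. All correlations with $G_i$ are halved, and $\Lambda$ falls from $4$ to $3/2$, so each $p$ is multiplied by $2/3$. The remaining qubit has
\[
S_{B|A}=S_{B|C}=\tfrac56,\qquad S_{B|\{AC\}}=\tfrac12 .
\]
The values of $R$ are $5/8$ and $1/4$. They give equality in (\ref{eq:two}) and (\ref{eq:mean}), with $\lambda=1/2$.

\subsection{The exact region for a qudit}

\textbf{Result (7):} Let $B$ be a qudit and $N\ge d+1$. Numbers $S_1,\ldots,S_N$ in $[0,(d+1)/d]$ are the steering parameters of some state if and only if every $d+1$ of them sum to at least $d+1$.

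\textbf{Proof:} Necessity is Result (4) for $d+1$ parties, where $\ell=1$.

For sufficiency, order the numbers $p_k=1-dS_k/(d+1)$ decreasingly. The condition becomes $p_1+\cdots+p_{d+1}\le1$. Put $q=p_{d+1}$, and prepare the following mixture, telling every party which branch occurred.

(a) With probability $p_k-q$, for each $k\le d$, Bob is maximally entangled with $A_k$. This party has $p=1$, and the others have $p=0$.

(b) With probability $(d+1)q$, Bob receives a uniformly random basis state. Party $A_k$ is told which one with probability $\min\{1,p_k/q\}$. A party that is told has $p=1/(d+1)$, and any other has $p=0$.

(c) Otherwise Bob is maximally mixed and uncorrelated with all parties.

The probabilities in (a) and (b) total $p_1+\cdots+p_{d+1}\le1$. Since the branch is known, inference variances average over branches. Party $A_k$ therefore obtains exactly $p_k$. $\square$

In particular, $d$ parties can all have $S=1-1/d^2$. The count given by Result (3) is thus exact for a qudit.

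\section{Failure of monogamy for unrestricted witnesses}

For Gaussian states, at most $mM-1$ single-mode parties can steer $M$ modes with $m$ settings each, whatever measurements and witnesses they use \cite{chak}. One might hope for a similar count for all states. We show that there is none, even for a qubit, which can be embedded in one mode. The construction distributes a weakly entangled pair at random, a device used in Ref. \cite{song} to let one party steer many.

\textbf{Result (8):} For every $N\ge2$ there is a state in which each of $N$ parties steers the same qubit, using two measurement settings.

\textbf{Proof:} Let $|v_k\rangle=\cos(\pi k/N)|0\rangle+\sin(\pi k/N)|1\rangle$, let $|w_k\rangle$ be an orthogonal unit vector, and put $\epsilon=N^{-2}$. A label $l\in\{1,\ldots,N\}$ is drawn uniformly and given to all $N$ parties. Party $A_l$ and Bob receive a state proportional to $|0\rangle|v_l\rangle+\epsilon|1\rangle|w_l\rangle$.

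In either setting, $A_k$ outputs the label if $l\ne k$. If $l=k$, she measures $\sigma^X$ or $\sigma^Y$, according to the setting. Up to a common factor, Bob's unnormalised conditional states are
\[
\rho_l=|v_l\rangle\langle v_l|+\epsilon^2|w_l\rangle\langle w_l|\qquad(l\ne k)
\]
and $\frac12|\phi_t\rangle\langle\phi_t|$, where $|\phi_t\rangle=|v_k\rangle+t\epsilon|w_k\rangle$. Here $t=\pm1$ in the first setting and $t=\pm i$ in the second.

A local hidden state model would supply operators $\tau_{o,o'}\ge0$, indexed by one outcome of each setting, whose marginals are these states. Those with first outcome $t=1$ have a sum of rank one. They must therefore equal $c_{o'}|\phi_1\rangle\langle\phi_1|$, with $\sum_{o'}c_{o'}=1/2$. As $\phi_{\pm i}$ is not parallel to $\phi_1$, we have $c_{\pm i}=0$.

For $l\ne k$, the condition $c_l|\phi_1\rangle\langle\phi_1|\le\rho_l$ gives $c_l|\langle w_l|\phi_1\rangle|^2\le\epsilon^2$. But
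\[
|\langle w_l|\phi_1\rangle|\ge\sin(\pi/N)-\epsilon\ge1/N,
\]
so $c_l\le N^{-2}$. Then $\sum_{o'}c_{o'}\le(N-1)/N^2<1/2$, a contradiction. $\square$

\section{Discussion and Conclusion}

For spins, the violation of the three-setting EPR criterion is shared as a conserved quantity would be: the parts never add up to more than the whole. The number of parties able to violate the criteria studied here is fixed by the commutators of Bob's observables, and can be far smaller than the number of settings. Result (8) shows that such limits depend on the class of criteria.

The relations assume nothing about the devices of the steering parties, which suits one-sided device-independent protocols. Any measured inference errors give an upper bound on $R_{B|A}$. Result (2) then guarantees $R_{B|C}\ge\lambda^2/R_{B|A}$ for every eavesdropper $C$.

Some questions are not settled. We have not proved the CKW form (\ref{eq:main}) when $d\ge3$ and $n<d$, although Results (2)--(4) hold there. For $n\ge2$, we have not determined the exact boundary between the points of equality found in Section V. In particular, the optimal constant in (\ref{eq:sum}) for half-integer $J\ge3/2$ remains open.

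\section*{Appendix}

The matrices $g_i$ satisfy the completeness relation
\[
\sum_i(g_i)_{\alpha\beta}(g_i)_{\gamma\nu}=\delta_{\alpha\nu}\delta_{\beta\gamma}-\delta_{\alpha\beta}\delta_{\gamma\nu}/d .
\]
This gives $\sum_iG_i^2=n(n+d-1)-n^2/d$, which is (\ref{eq:cas}). If $\rho_1$ is the one-particle density matrix, it also gives
\[
\sum_i\langle G_i\rangle^2=n^2(\mathrm{tr}\rho_1^2-1/d)\le n^2(d-1)/d .
\]
Subtracting yields the uncertainty relation used in (\ref{eq:S}).

For part (ii) of the Lemma, completeness gives $\sum_j[[g_i,g_j],g_j]=2dg_i$. The $G_i$ have the same commutation relations as the $g_i$. Hence
\[
\sum_j[G_i,G_j]G_j=\tfrac12\sum_j[[G_i,G_j],G_j]+\tfrac12[G_i,\Lambda]=dG_i .
\]
Every tuple $(G_i\phi)$, including $u$, is thus an eigenvector of $K$ with eigenvalue $d$.

For part (iii), we use ordinary Hilbert space norms. Put $Y_{\alpha\beta}=\sum_i(g_i)_{\alpha\beta}y_i$, so that
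\[
T\equiv\sum_i\|y_i\|^2=\sum_{\alpha\beta}\|Y_{\alpha\beta}\|^2 .
\]
Using $[b_\nu^\dagger b_\gamma,b_\alpha^\dagger b_\beta]=\delta_{\gamma\alpha}b_\nu^\dagger b_\beta-\delta_{\nu\beta}(b_\gamma b_\alpha^\dagger-\delta_{\gamma\alpha})$, we find
\begin{align*}
&\sum_{ij}\langle y_i|[G_i,G_j]|y_j\rangle
=\sum_{\alpha\beta\gamma\nu}\langle Y_{\gamma\nu}|[b_\nu^\dagger b_\gamma,b_\alpha^\dagger b_\beta]|Y_{\alpha\beta}\rangle\\
&\quad=T+\sum_\alpha\Bigl\|\sum_\beta b_\beta Y_{\alpha\beta}\Bigr\|^2-\sum_\beta\Bigl\|\sum_\alpha b_\alpha^\dagger Y_{\alpha\beta}\Bigr\|^2 .
\end{align*}
The map $(v_\beta)\mapsto\sum_\beta b_\beta v_\beta$ has squared norm $n-1+d$, since this is the value of $\sum_\beta b_\beta b_\beta^\dagger$ on $n-1$ bosons. Likewise, $(v_\alpha)\mapsto\sum_\alpha b_\alpha^\dagger v_\alpha$ has squared norm $n+1$. The last two sums are therefore at most $(n-1+d)T$ and $(n+1)T$, respectively. This proves $-n\le K\le n+d$.

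For $n=1$, the first of these sums equals $\|\sum_jG_jy_j\|^2$. It vanishes on the orthogonal complement of the eigenvectors $(G_i\phi)$. On that complement $K\le1$, and so $K\le d$ on the whole space.

\end{document}
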